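# The E₆₍₆₎ Conformal Manifold of AdS₃×S³×T⁴ and its Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the AdS₃×S³×T⁴ solution of type II supergravity belongs to a 42-dimensional family of smooth AdS₃ vacua with fixed fluxes, parameterised by E₆₍₆₎/USp(8). The family integrates every massless scalar that is neutral under the Cartan isometries, including Ramond-Ramond modes and modes at higher Kaluza-Klein levels. Two 28-dimensional loci in it are supersymmetric. At large flux, every other vacuum admits a probe brane whose charge exceeds its tension, and therefore decays by bubble nucleation. The same construction gives a 25-parameter family of deformations of AdS₃×S³×S³×S¹.

## 1 Introduction

The exactly marginal operators of a conformal field theory generate its conformal manifold. In a gravity dual, this manifold appears as a continuous family of AdS vacua whose tangent vectors are massless scalars. A massless scalar can be obstructed at higher order, so the spectrum gives only an upper bound on the size of the family. Throughout this note, marginality is meant in two-derivative supergravity.

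Non-supersymmetric AdS vacua are conjectured to decay [1]. Families that break supersymmetry continuously have been proposed as possible exceptions, both in AdS₄ [2] and in AdS₃ [3].

Building on ref. [3, 4], Eloy and Larios [5] found a 17-parameter family of deformations of AdS₃×S³×T⁴ and AdS₃×S³×S³×S¹ in three-dimensional consistent truncations. Their coset representative lies in SO(3,3)×SO(1,1)², so the scalar matrix depends on 11 combinations of the parameters, or 9 for the second topology. These solutions are pure NSNS and are current-current deformations of the kind studied in ref. [6]. Later work found a further three-parameter family inside the truncation [7] and a worldsheet description of one direction [8]. Ref. [5] left three questions open: whether there are Ramond-Ramond (RR) moduli, whether there are moduli outside the truncation, and whether the non-supersymmetric vacua decay non-perturbatively.

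The purpose of this note is to answer these questions. We obtain the following results.

1. AdS₃×S³×T⁴ lies in a family of smooth vacua with the same quantised fluxes and central charge, parameterised by E₆₍₆₎/USp(8). Its 42 tangent directions are all the massless scalars invariant under U(1)²×T⁴. They consist of 25 current-current deformations, 16 RR modes and one further NSNS mode.
2. Two copies of F₄₍₄₎/(USp(6)×USp(2)) in this family are supersymmetric. At any other fixed point of the family, and for sufficiently large fluxes, there is a superextremal probe brane with quantised charges.
3. AdS₃×S³×S³×S¹ lies in a 25-parameter family of smooth vacua. Sixteen of its directions excite RR fluxes.

Our technique is to reduce on all commuting isometries and act with the duality transformations that preserve smoothness where circles shrink. The underlying idea is that of Melvin twists [9] and of Lunin and Maldacena [10]. The same two cosets are known as the flat directions of extremal black hole attractors [11], and the group F₄₍₄₎ was used to study marginal operators of the D1-D5-momentum system in ref. [12].

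The paper has two parts. Sec. 2 and 3 collect the tools and rewrite the round solution. The second part contains the results: sec. 4 constructs the E₆₍₆₎ family, sec. 5 establishes its decay, and sec. 6 treats S³×S³×S¹. Sec. 7 lists what remains open, and an appendix collects some algebra.

## 2 Maximal Supergravities in D = 5 and D = 4

We review standard facts about toroidal reductions [13, 14]. These are consistent truncations, so every solution below lifts to ten dimensions.

### 2.1 Five dimensions

Type II supergravity on T⁵ has duality group E₆₍₆₎. Particle charges lie in $J=\mathbf{27}$ and string charges in the dual space $J'$, with pairing $\langle\cdot,\cdot\rangle$. The cubic invariant $N$ defines quadratic maps $\#:J\to J'$ and $\#:J'\to J$, and we set $v\times w=(v+w)^\#-v^\#-w^\#$. There are elements $e_S,e_T,e_U\in J$, with duals $e^S,e^T,e^U$, such that $v=\sum v_ie_i$ has

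$$N(v)=v_Sv_Tv_U,\qquad v^\#=v_Tv_U\,e^S+v_Sv_U\,e^T+v_Sv_T\,e^U. \tag{2.1}$$

A point of E₆₍₆₎/USp(8) is a positive metric $m$ on $J$. Viewed as a map $J\to J'$, it obeys $(mv)^\#=m^{-1}(v^\#)$. We write $|v|^2=m(v,v)$ on $J$ and $|q|^2=m^{-1}(q,q)$ on $J'$.

A non-zero charge is half-BPS when it has rank one, $q^\#=0$. The corresponding string has tension proportional to $|q|$. The vector fields take values in $J'$, and their kinetic matrix is the inverse of the scalar metric.

### 2.2 Four dimensions

We reduce further on an angle $\varphi_2$, keeping only the metric and scalars:

$$ds_5^2=\rho^{-1}ds_4^2+\rho^2d\varphi_2^2,\qquad A=\zeta\,d\varphi_2. \tag{2.2}$$

Let $\mu$ denote the five-dimensional scalar metric. The 70 fields $(\rho,\zeta,\mu)$ form a metric $M\in$ E₇₍₇₎/SU(8) on the 56 charges

$$\Gamma=(p,v,q,\hat p)\in\mathbb R\oplus J\oplus J'\oplus\mathbb R.$$

These are the momentum along $\varphi_2$, particles, wound strings and the Kaluza-Klein (KK) monopole. The Lagrangian is

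$$e^{-1}\mathcal L=R+\tfrac1{48}\,{\rm tr}\,(\partial M\,\partial M^{-1}). \tag{2.3}$$

The five-dimensional fields can be read off from the mass formula for particles,

$$M\big((p,v,0,0)\big)=\rho^{-3}\big(p+\langle v,\zeta\rangle\big)^2+\rho^{-1}\mu(v,v). \tag{2.4}$$

For $\zeta=0$ and $\mu=m$, the full quadratic form is

$$M^0_{\rho,m}(\Gamma)=\rho^{-3}p^2+\rho^{-1}|v|^2+\rho\,|q|^2+\rho^3\hat p^2. \tag{2.5}$$

Each $\beta\in J$ defines an element of E₇₍₇₎,

$$e^\beta\Gamma=\big(p,\ v+p\beta,\ q+\beta\times v+p\beta^\#,\ \hat p+\langle\beta,q\rangle+\langle v,\beta^\#\rangle+pN(\beta)\big). \tag{2.6}$$

Let $\varphi_1$ be one of the T⁵ angles, and let $g$ be the string-frame metric on the $(\varphi_1,\varphi_2)$ torus. A subgroup SL(2,ℝ)³ acts on

$$S=a+ie^{-2\Phi}\sqrt g,\qquad T=B_{12}+i\sqrt g,\qquad U=(g_{12}+i\sqrt g)/g_{11},$$

where $a$ is dual to the external two-form. In these variables, replacing $M$ by $M\circ e^\beta$ with $\beta=\sum\beta_ie_i$ acts as $z_i\mapsto z_i/(1+\beta_iz_i)$.

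The charge $e_U$ is momentum along $\varphi_1$. The strings $e^S$, $e^T$ and $e^U$ are the fundamental string, the NS5-brane on the remaining T⁴, and the KK monopole with Taub-NUT circle $\varphi_1$.

## 3 The Round S³×T⁴ Solution

### 3.1 Reduction to four dimensions

The background with $k$ units of NS5 flux and $Q_1$ units of F1 flux has constant dilaton and

$$ds^2=ds^2({\rm AdS}_3)+d\theta^2+c_\theta^2\,d\varphi_1^2+s_\theta^2\,d\varphi_2^2+ds^2({\rm T}^4),$$
$$H=2\,{\rm vol}({\rm AdS}_3)+d\big(s_\theta^2\,d\varphi_1\wedge d\varphi_2\big), \tag{3.1}$$

with $s_\theta=\sin\theta$ and $c_\theta=\cos\theta$. We use AdS units, and measure $T$ in units of $k$ and $S$ in units of $Q_1$. With $x=\tan\theta$, the four-dimensional fields are

$$ds_4^2=s_\theta c_\theta\big(ds^2({\rm AdS}_3)+d\theta^2\big),\qquad U=ix,\qquad S=T=s_\theta^2+is_\theta c_\theta=\frac{ix}{1+ix}. \tag{3.2}$$

Define

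$$b=e_S+e_T,\qquad u=e_U,\qquad b'=e^S+e^T,\qquad u'=e^U. \tag{3.3}$$

These satisfy $b^\#=u'$, $b\times u=b'$ and $N(b)=0$, and the same relations hold with primed and unprimed elements exchanged. Eq. (3.2) then says

$$M_{\rm round}=M^0_{x,\,m=1}\circ e^b. \tag{3.4}$$

### 3.2 Massless scalars

At zero torus momentum, the spectrum consists of short multiplets with spins $(j,\bar j)$. Their multiplicity is $\sum_{n\ge0}h^{2j-n,\,2\bar j-n}$, where $h^{p,q}$ are the Hodge numbers of T⁴ [15].

A chiral multiplet has states of weight one only for $j=\frac12$, which gives two SU(2) singlets, and for $j=1$, which gives one triplet. The multiplets $(\frac12,\frac12)$, $(1,\frac12)$, $(\frac12,1)$ and $(1,1)$ occur 5, 4, 4 and 6 times. The massless scalars therefore form the SO(4) representations

$$20\,(\mathbf1,\mathbf1)\oplus8\,(\mathbf3,\mathbf1)\oplus8\,(\mathbf1,\mathbf3)\oplus6\,(\mathbf3,\mathbf3). \tag{3.5}$$

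Exactly **42** of these states are neutral under the Cartan subgroup. In the KK towers of ref. [5], 25 of them lie at level $\ell=0$, which is the level kept in the truncation. Sixteen RR modes lie at $\ell=\frac12$, and one NSNS mode lies at $\ell=1$.

## 4 Deformations of S³×T⁴

### 4.1 The 42-parameter family

Eq. (3.4) suggests letting $m$ be arbitrary. Let $ds_3^2$ be any three-dimensional metric, let $m$ be any map from that space to E₆₍₆₎/USp(8), and set

$$ds_4^2=s_\theta c_\theta\,(ds_3^2+d\theta^2),\qquad M=M^0_{x,m}\circ e^b. \tag{4.1}$$

Written out,

$$M(\Gamma)=x^{-3}p^2+x^{-1}|v+pb|^2+x\,|q+b\times v+pu'|^2+x^3\big(\hat p+\langle b,q\rangle+\langle v,u'\rangle\big)^2. \tag{4.2}$$

We claim that (4.1) solves the field equations whenever $(ds_3^2,m)$ solves those of

$$e^{-1}\mathcal L_3=R+2+\tfrac1{24}\,{\rm tr}_{27}(\partial m\,\partial m^{-1}). \tag{4.3}$$

Since $e^b$ is a symmetry, it suffices to check this for $M^0_{x,m}$. The matrices (2.5) form a totally geodesic submanifold ℝ×E₆₍₆₎/USp(8). On it, the scalar Lagrangian is $-\frac32(\partial\log\rho)^2+\frac1{24}{\rm tr}_{27}(\partial m\,\partial m^{-1})$.

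The equation for $\rho=x$ holds because $s_\theta c_\theta\,\partial_\theta\log x=1$. The equation for $m$ reduces to the three-dimensional one. The Ricci tensor of (4.1) is

$$R_{\mu\nu}=R^{(3)}_{\mu\nu}+2g^{(3)}_{\mu\nu},\qquad R_{\mu\theta}=0,\qquad R_{\theta\theta}=\frac{6}{\sin^22\theta}=\tfrac32(\partial_\theta\log x)^2.$$

Only the $\mu\nu$ components of the Einstein equations remain, and they are those of (4.3). This proves the claim.

In particular, every constant $m$ gives an AdS₃ solution. The Zamolodchikov metric is proportional to the invariant metric

$$ds^2_{\rm Zam.}=\tfrac1{24}\,{\rm tr}_{27}\,(m^{-1}dm)^2. \tag{4.4}$$

### 4.2 Regularity and fluxes

The four-dimensional fields are singular at both ends of the interval, so we must check that the uplift is smooth there.

**The pole $\theta=0$.** Let $h=1+x^2|b|^2+x^4|u'|^2$. Comparing (4.2) with (2.4) gives $\rho=x\,h^{-1/3}$ and

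$$\begin{aligned}
ds_5^2&=h^{1/3}c_\theta^2\,(ds_3^2+d\theta^2)+h^{-2/3}x^2\,d\varphi_2^2,\\
\langle v,\zeta\rangle&=x^2h^{-1}\big[m(b,v)+x^2\,m^{-1}(u',b\times v)\big],\\
\mu(v,v)&=h^{-1/3}\big[|v|^2+x^2|b\times v|^2+x^4\langle v,u'\rangle^2-x^{-2}h\,\langle v,\zeta\rangle^2\big].
\end{aligned} \tag{4.5}$$

All coefficients are analytic in $\theta^2$, with $h\to1$, $\mu\to m$ and $\zeta=O(\theta^2)$. The angle $\varphi_2\sim\varphi_2+2\pi$ thus closes off without a conical singularity, and the scalars and gauge potentials are smooth on the resulting disc. The uplift on T⁵ is therefore smooth for $0\le\theta<\pi/2$.

**The pole $\theta=\pi/2$.** As for the round solution, we first shift $T\to T-1$ and $S\to S-1$. These are gauge transformations of the two-form and of its dual six-form. We also exchange the angles, which acts on $U$ as $w:z\mapsto-1/z$. In each of the $S$ and $T$ factors we use the SL(2,ℝ) identity

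$$\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

It shows that the scalar matrix in the new frame is $M^0_{x,m}\circ w\circ e^{-b}$, where $w$ now acts in all three factors. This element reverses the grading of the $\mathbf{56}$ and sends $e_i\mapsto-e^i$. Hence

$$\hat M=M^0_{1/x,\,\hat m}\circ e^{-b},\qquad \hat m(v,v)=m^{-1}(wv,wv). \tag{4.6}$$

This has the form (4.1), with $\theta\to\frac\pi2-\theta$ and $b\to-b$. The computation (4.5) then shows that $\varphi_1$ closes off smoothly.

The two patches form S³×T⁴, and their transition functions are those of the round solution for every $m$. All members of the family therefore have Page charges $(k,Q_1)$ and no others. The four-dimensional metric does not depend on $m$, so neither does the three-dimensional Newton constant. The central charge stays at $c=6kQ_1$.

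### 4.3 Geometry and subfamilies

The six-dimensional Einstein metric is $(\det\gamma)^{-1/2}ds_4^2+\gamma_{ij}d\varphi_id\varphi_j$ for some two-torus metric $\gamma$. Evaluating $M$ on the two momenta $(0,u,0,0)$ and $(1,0,0,0)$ gives $(\det\gamma)^{-1/2}\gamma^{ij}$. Inverting this relation,

$$ds_6^2=W^{1/4}\big(ds^2({\rm AdS}_3)+d\theta^2\big)+W^{-3/4}\big(c_\theta^2F_1\,d\varphi_1^2+s_\theta^2F_2\,d\varphi_2^2-2s_\theta^2c_\theta^2F_3\,d\varphi_1d\varphi_2\big), \tag{4.7}$$

where $W=F_1F_2-s_\theta^2c_\theta^2F_3^2$ and

$$\begin{aligned}
F_1&=c_\theta^4+s_\theta^2c_\theta^2|b|^2+s_\theta^4|u'|^2,\\
F_2&=s_\theta^4+s_\theta^2c_\theta^2|b'|^2+c_\theta^4|u|^2,\\
F_3&=c_\theta^2\,m(b,u)+s_\theta^2\,m^{-1}(b',u').
\end{aligned}$$

**Completeness.** The kinetic term in (4.3) is non-degenerate. The fluctuations of $m$ around the round point are thus 42 independent massless scalars, all invariant under U(1)²×T⁴. By sec. 3.2 there are no others. No larger smooth family with these isometries and fluxes passes through the round solution.

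**The NSNS locus.** Under the T-duality group Spin(5,5), $J=\mathbb Re_S\oplus\mathbf{10}\oplus\mathbf{16}$. The RR fields vanish when $m$ is invariant under $(-1)^{F_L}$, which flips the $\mathbf{16}$. This selects the 26-dimensional locus ℝ×SO(5,5)/(SO(5)×SO(5)). Its slice $|e_S|=1$ consists of the current-current deformations, including those of ref. [5].

The remaining NSNS direction warps AdS₃ in the string frame. For example, take $m$ in the Cartan torus of SL(2,ℝ)³, with $|e_S|=e^\kappa$, $|e_T|=e^\lambda$ and $|e_U|=e^{-\kappa-\lambda}$. With $D_\lambda=e^{-\lambda}c_\theta^2+e^\lambda s_\theta^2$, the solution is

$$\begin{aligned}
ds^2&=D_\kappa\big(ds^2({\rm AdS}_3)+d\theta^2\big)+D_\lambda^{-1}\big(e^{\kappa+\lambda}c_\theta^2\,d\varphi_1^2+e^{-\kappa-\lambda}s_\theta^2\,d\varphi_2^2\big)+ds^2({\rm T}^4),\\
H&=2\,{\rm vol}({\rm AdS}_3)+D_\lambda^{-2}\sin2\theta\;d\theta\wedge d\varphi_1\wedge d\varphi_2,\qquad e^{2\Phi}=D_\kappa/D_\lambda.
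\end{aligned} \tag{4.8}$$

At $\kappa=0$ this is the $\omega$ deformation of ref. [5] with $\omega=\lambda$, and (4.4) reduces to their $d\omega^2$.

**RR directions.** The generic member of the family is not a six-dimensional U-dual of an NSNS member. The dualities that preserve the flux form Spin(4,5), and the subgroup Spin(4,4) preserves the NSNS locus. The dual images of that locus therefore have dimension at most $26+8=34$.

### 4.4 Supersymmetric loci

For $\epsilon=\pm1$, set $I=b+\epsilon u$ and define

$$\mathcal S_\epsilon=\{m:\ m(b+\epsilon u)=b'+\epsilon u'\}. \tag{4.9}$$

The condition reads $mI=I^\#/N(I)$. It forces the normal form (A.1) of $I$ to be $(1,1,\epsilon)$. Hence $m=g^Tg$ for some $g$ in the stabiliser F₄₍₄₎ of $I$, and $\mathcal S_\epsilon$ is the 28-dimensional space F₄₍₄₎/(USp(6)×USp(2)).

Since $g$ commutes with $e^I$,

$$M=M^0_{x,1}\circ e^I\circ g\circ e^{-\epsilon u}.$$

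The last factor is an integral change of angles, which turns one circle into a Hopf fibre of S³. The matrix $M^0_{x,1}\circ e^I$ describes the round solution reduced on this fibre and on T⁴. That reduction is AdS₃×S², and it retains the eight Killing spinors of one chirality [16].

The element $g$ is a five-dimensional duality that fixes the flux $I$ through S², so it preserves these spinors and the fibration. The two loci therefore have at least $\mathcal N=(4,0)$ and $\mathcal N=(0,4)$ supersymmetry.

### 4.5 Spin-2 spectrum

Massive gravitons obey the massless scalar wave equation in ten dimensions [17]. For angular momenta $n_1,n_2$ and torus momentum $P\in J$, this becomes $\Box_4\psi=M(\Gamma)\psi$ with $\Gamma=(n_2,\,n_1u+P,\,0,\,0)$. Put $v=n_2b+n_1u+P$ and $v'=n_2u'+n_1b'+b\times P$. Then (4.2) gives the spheroidal equation

$$m_{(2)}^2\psi=-\frac{\partial_\theta(s_\theta c_\theta\,\partial_\theta\psi)}{s_\theta c_\theta}+\Big[\frac{n_1^2}{c_\theta^2}+\frac{n_2^2}{s_\theta^2}-2n_1^2-2n_2^2+c_\theta^2\big(|v|^2+n_1^2\big)+s_\theta^2\big(|v'|^2+n_2^2\big)\Big]\psi. \tag{4.10}$$

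For (4.8) with $\kappa=0$ and $P=0$, the last two terms add up to a constant, and

$$m_{(2)}^2=4\ell(\ell+1)+(e^{-2\lambda}-1)\,n_1^2+(e^{2\lambda}-1)\,n_2^2.$$

This agrees with the spectrum obtained from exceptional field theory in ref. [5], where $q_{\rm L,R}=n_1\pm n_2$.

## 5 Brane Nucleation

We now show that every vacuum outside $\mathcal S_+\cup\mathcal S_-$ decays. The precise statement is the following. Fix such an $m$ and the ratio $Q_1/k$. Then, for all sufficiently large $k$, there is a half-BPS brane with quantised charges and small backreaction whose charge exceeds its tension.

### 5.1 Probe strings

Place a five-dimensional string with rank-one charge $q\in J'$ at $\theta=0$. This locus is fixed by rotations of $\varphi_2$, so the string feels no force transverse to AdS₃.

By (4.5), the AdS radius there is one, $\mu=m$, and $dA=2\,mb\ {\rm vol}_2$, where ${\rm vol}_2$ is the area form of the disc. The dual three-form that couples to strings is $\mu^{-1}{\star}\,dA=2b\ {\rm vol}({\rm AdS}_3)$. The Euclidean action is therefore

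$$S_E=\frac{c}{12\pi}\Big(|q|\,{\rm Area}-2\langle b,q\rangle\,{\rm Vol}\Big). \tag{5.1}$$

The two numerical coefficients are independent of $m$ and $q$ by E₆₍₆₎ covariance. We fixed them using the fundamental string in the round background, which has $q=e^S/Q_1$ and is extremal.

For a sphere of geodesic radius $r$,

$$S_E=\tfrac c3\big[\,|q|\sinh^2r-\langle b,q\rangle(\sinh r\cosh r-r)\big].$$

If $\langle b,q\rangle>|q|$, this is unbounded below and has a maximum at finite $r$. The maximum is the usual nucleation instanton [18], with

$$\tanh r=\tau\equiv\frac{|q|}{\langle b,q\rangle},\qquad S_E=\frac c3\,\langle b,q\rangle\,({\rm artanh}\,\tau-\tau). \tag{5.2}$$

The KK monopole $u'$ has a core of AdS size and is not a probe, so we require $\langle u,q\rangle=0$. The largest available ratio of charge to tension is then

$$\nu=\max\{\langle b,q\rangle:\ q\in J',\ q^\#=0,\ |q|=1,\ \langle u,q\rangle=0\}. \tag{5.3}$$

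By (4.6), the ratio $\nu'$ at the other pole is given by the same formula with $(J',b,u)$ replaced by $(J,b',u')$.

### 5.2 Superextremal charges

We prove that

$$\nu\le1\ \text{ and }\ \nu'\le1\quad\Longleftrightarrow\quad m\in\mathcal S_+\cup\mathcal S_-. \tag{5.4}$$

Let $\sigma(y)$ be the maximum of $\langle y,q\rangle$ over all unit rank-one $q$. Appendix A shows that $\sigma(y)=y_1$, the largest entry of the normal form, and that the maximisers form a connected set.

**Removing the constraint.** We first show that

$$\nu=\min_{\gamma\in\mathbb R}\sigma(b+\gamma u). \tag{5.5}$$

The inequality $\le$ is immediate. The function $\gamma\mapsto\sigma(b+\gamma u)$ is convex and grows at infinity, so it has a minimum. Its left and right derivatives there are the smallest and largest values of $\langle u,q\rangle$ among the maximisers. These values lie on opposite sides of zero. By connectedness, some maximiser has $\langle u,q\rangle=0$, which proves (5.5).

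On $\mathcal S_\epsilon$ we have $\sigma(b+\epsilon u)=\sigma(b'+\epsilon u')=1$. This gives the implication from right to left in (5.4).

**The converse.** Suppose $\nu,\nu'\le1$. By (5.5) there are elements $y=b+\gamma u$ and $y'=b'+\gamma'u'$ with $\sigma(y),\sigma(y')\le1$. Write $y=\sum y_if_i$ in normal form, with $1\ge y_1\ge y_2\ge|y_3|$. Note that $y^\#=u'+\gamma b'$ and $y_1y_2y_3=N(y)=\gamma$.

If $|y_3|=1$, then all $y_i=\pm1$. Hence $\gamma=\pm1$ and $my=y^\#/N(y)=b'+\gamma u'$, so $m\in\mathcal S_\gamma$.

Now let $|y_3|<1$. The operator $Q_y$ of (A.2) has norm $\sigma(y)^2\le1$, and

$$Q_yb'=2(b+\gamma u)-(u'+\gamma b')\times b'=b.$$

In the same way, $Q_{y'}b=b'$. It follows that $|b|\le|b'|\le|b|$. So $|b|=|b'|$, and $b$ lies in the span of the eigenvectors of $Q_y$ with eigenvalues $\pm1$.

Since $b^\#\ne0$, this span is not contained in $\mathbb Rf_1$. By (A.3), this forces $y_1=y_2=1$ and

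$$b\in J_2\equiv\mathbb Rf_1\oplus\mathbb Rf_2\oplus J_{12}.$$

Then $\gamma u=y_3f_3+\xi$, with $\xi=f_1+f_2-b\in J_2$. There are two cases:

- If $y_3=0$, then $\gamma=0$, so $\xi=0$.
- If $y_3\ne0$, the condition $u^\#=0$ gives $y_3\,f_3\times\xi+\xi^\#=0$. The two terms lie in complementary subspaces, and $f_3\times$ is injective on $J_2$, so again $\xi=0$.

Thus $b=f_1+f_2$ and $|b|^2=|b'|^2=2=\langle b,b'\rangle$. Equality in the Cauchy-Schwarz inequality gives $mb=b'$. Taking the adjoint gives $m^{-1}u'=u$. Hence $m$ lies in both $\mathcal S_+$ and $\mathcal S_-$, which completes the proof of (5.4).

### 5.3 Charge quantisation

It remains to realise the superextremal direction in the charge lattice. Under the six-dimensional duality group Spin(5,5), which fixes $u$, the allowed charges split as $(\psi,\xi)\in\mathbf{16}\oplus\mathbf{10}$. They describe membranes wrapped on $\varphi_1$ and strings, respectively. The rank-one condition is

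$$\psi\Gamma^a\psi=0,\qquad\xi_a\Gamma^a\psi=0,\qquad\xi^2=0. \tag{5.6}$$

The rescalings of $S$ and $T$ in sec. 3.1 fix the lattice spacings. They are $1/k$, $1/Q_1$ and $1/\sqrt{kQ_1}$ in the $\mathbf{10}$, and $1/\sqrt k$ and $1/\sqrt{Q_1}$ in the $\mathbf{16}$. At fixed $Q_1/k$, the physical charges are therefore $(\psi/L,\ \xi/L^2)$, where $L=\sqrt k$ and $(\psi,\xi)$ lies in a fixed lattice $\Lambda$.

Rational solutions of (5.6) are dense among the real ones. For $\psi\neq0$, the equations say that $\psi$ is a pure spinor and that $\xi$ lies in its null five-plane. Rational pure spinors are dense, and their null planes are rational. Solutions with $\psi=0$ are limits of these.

Superextremality is an open and scale-invariant condition. If $\nu>1$, some solution $(\psi,\xi)\in\Lambda$ of (5.6) is therefore superextremal. The lattice vector $(\psi,\lfloor L\rfloor\xi)$ also solves (5.6), and its physical charge is

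$$q_L=\frac1L\Big(\psi,\ \frac{\lfloor L\rfloor}{L}\,\xi\Big).$$

For large $L$ this charge is superextremal. Its backreaction is of order $|q_L|=O(1/L)$, so the probe approximation applies. The case $\nu'>1$ is identical. Together with (5.4), this proves the statement made at the start of the section.

### 5.4 Examples

In (4.8), an NS5-brane on T⁴ has $\tau=D_\lambda$ and a fundamental string has $\tau=D_\kappa$. At one of the poles these equal $e^{-|\lambda|}$ and $e^{-|\kappa|}$, respectively. The $\omega$ deformation of ref. [5] thus decays for every $\omega\ne0$, including in its perturbatively stable range. The instanton action is

$$S_E=2Q_1\big({\rm artanh}\,e^{-|\omega|}-e^{-|\omega|}\big).$$

The Wilson loop deformations of ref. [5] are locally round. They follow from (3.1) by $d\varphi_1\to d\varphi_1+\chi_1dy$ and $d\varphi_2\to d\varphi_2-\chi_2dy$, with $y$ a torus coordinate. At $\theta=0$, the regular gauge has $B=\chi_2\,d\varphi_1\wedge dy$.

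A bound state with NS5 charge $n$ and KK monopole charge $t$ along $y$ then has

$$\langle b,q\rangle=n,\qquad|q|^2=(1+\chi_1^2)\big[(n-\chi_2t)^2+t^2\big].$$

Minimising over $t$ gives $\tau^2=(1+\chi_1^2)/(1+\chi_2^2)$, and the other pole gives the inverse. These vacua decay unless $\chi_1=\pm\chi_2$, which are precisely the supersymmetric lines through the origin found in ref. [5].

## 6 Deformations of S³×S³×S¹

We reduce the round solution on the five angles $(\varphi_1,\varphi_2,\tilde\varphi_1,\tilde\varphi_2,y)$. The result is a five-dimensional solution on AdS₃ times the square $0\le\theta,\tilde\theta\le\pi/2$. The flux through AdS₃ is dual to a single vector field,

$$A=f\,\sin^2\theta\;d(\sin^2\tilde\theta)\;e, \tag{6.1}$$

where $f\ne0$ is a constant and $e\in J'$ is the F1 charge.

Under T-duality, $J'=\mathbf1\oplus\mathbf{16}\oplus\mathbf{10}$, corresponding to the F1, the D-branes, and the NS5-branes and KK monopoles. One circle shrinks on each edge of the square. Its KK monopole, defined in the gauge that is regular on that edge, has charge in the $\mathbf{10}$. Up to orientation conventions, the four charges are

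$$K_2=\partial_{\varphi_2},\qquad K_1=\partial_{\varphi_1}+k\,d\varphi_2,\qquad\tilde K_2=\partial_{\tilde\varphi_2},\qquad\tilde K_1=\partial_{\tilde\varphi_1}+\tilde k\,d\tilde\varphi_2.$$

They span $\mathbb R^{2,2}\subset\mathbb R^{5,5}$, and all four are fixed by

$$G={\rm Spin}(3,3)\ltimes\mathbb R^{16}\subset{\rm E}_{6(6)}. \tag{6.2}$$

Here $\mathbb R^{16}$ is the nilpotent subgroup that maps $\mathbf1\to\mathbf{16}\to\mathbf{10}$. We show that $G$ maps the round solution to smooth solutions.

### 6.1 Regularity at a corner

Near a corner of the square, the internal space is ℝ²×ℝ²×T³. We work in a gauge in which the internal potentials are smooth. Two operations preserve this property:

- The SL(5,ℝ) duality of the reduction on T³, which acts algebraically on smooth seven-dimensional fields.
- The twists $\varphi\to\varphi+\beta_iy^i$ of either polar angle by the T³ coordinates. These are diffeomorphisms of ℝ⁴×ℝ³ that preserve invariance under translations of $y^i$.

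The two shrinking circles grade the duality algebra as

$$\mathfrak e_{6(6)}=(\mathbf1,\mathbf5)_{-2}\oplus(\mathbf2,\mathbf{10})_{-1}\oplus(\mathfrak{gl}_2\oplus\mathfrak{sl}_5)_0\oplus(\mathbf2,\overline{\mathbf{10}})_1\oplus(\mathbf1,\bar{\mathbf5})_2.$$

Their KK monopoles form the top component $(\mathbf2,\mathbf1)$ of $J'$. The subalgebra that annihilates both is $\mathfrak{sl}_5$ together with the positive grades.

The twists lie in grade 1. Their SL(5,ℝ) images span that grade, and commutators generate grade 2. The connected stabiliser of the two monopoles is therefore generated by operations that preserve smoothness. It contains $G$, once $G$ is conjugated into the gauge of the corner.

### 6.2 Gluing and counting

The regular gauges at the four corners differ by constant shifts of $B$ and by $A\to A-f\,d(\sin^2\tilde\theta)\,e$. After acting with $g\in G$, the shifts are unchanged, and the gauge parameter becomes $f\sin^2\tilde\theta\;ge$.

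This parameter generates form-field gauge transformations and a torus translation proportional to $\sin^2\tilde\theta$. The translation is a smooth diffeomorphism of S³×S³×S¹. The metric, dilaton and field strengths therefore extend smoothly over the whole manifold.

The vector fields pull back to zero on the spheres at $\tilde\theta=0$ and at $\theta=0$. The $H$ flux through these spheres is thus determined by the shifts of $B$, and remains $(k,\tilde k)$. The five-dimensional Einstein metric is invariant under $G$, and so is the central charge.

The group Spin(3,3) rotates the three left-moving and three right-moving Cartan currents. Its nine non-compact generators give the NSNS deformations of ref. [5].

A generator $\gamma\in\mathbb R^{16}$ produces, at first order, an RR field strength with legs along $\theta$ and $\tilde\theta$. It is proportional to $\gamma e$, which is non-zero for every $\gamma\ne0$. The background has no RR flux, so no gauge transformation can remove this perturbation. The family therefore has $9+16=25$ independent parameters.

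This count matches the spectrum in ref. [5]. For every ratio of the radii, the multiplet with $\ell=\tilde\ell=\frac12$ contains exactly 16 neutral massless scalars.

## 7 Discussion

All the neutral massless scalars of AdS₃×S³×T⁴ are exactly marginal in supergravity, and they form the symmetric space E₆₍₆₎/USp(8). Within this family, superextremal probe charges are absent only on the supersymmetric loci. At large flux, the family thus behaves as conjectured in ref. [1].

The decay result holds at fixed $m$, which keeps the torus fixed in string units as the fluxes grow. We have not shown that the required probes exist uniformly over the moduli space at finite flux, nor that (5.2) is the fastest channel. We have also not computed the scalar spectrum along the new directions, or their $\alpha'$ and loop corrections.

For S³×S³×S¹, the construction does not reach the neutral massless mode at $\ell=\tilde\ell=1$. Whether this mode is obstructed, and whether the non-supersymmetric vacua of that family decay, remain open.

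## A Normal Forms in the 27

The space $J$ can be identified with the Hermitian $3\times3$ matrices over the split octonions [19]. For given $m$, every $y\in J$ can be diagonalised by the USp(8) that preserves $m$ [20]:

$$y=y_1f_1+y_2f_2+y_3f_3,\qquad y_1\ge y_2\ge|y_3|. \tag{A.1}$$

The $f_i$ are orthonormal and obey (2.1). Together with the three eight-dimensional off-diagonal spaces $J_{ij}$, they give an orthogonal decomposition of $J$.

On the upper $2\times2$ block $J_2$, the map $\#$ is the determinant times $mf_3$, and $f_3\times$ is the $2\times2$ adjugate. In particular, $f_3\times$ is injective there.

Define $Q_y:J'\to J$ by

$$Q_yq=\langle y,q\rangle\,y-y^\#\times q. \tag{A.2}$$

For diagonal $y$, this multiplies the $(i,j)$ entry of $q$ by $y_iy_j$. The trace form has signature $(4,4)$ on each $J_{ij}$. After identifying $J'$ with $J$ through $m$, the operator $Q_y$ is therefore symmetric, with eigenvalues

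$$y_i^2\ \text{ on }f_i,\qquad\pm y_iy_j\ \text{ (four times each) on }J_{ij}. \tag{A.3}$$

Its norm is $y_1^2$. For a unit rank-one $q$,

$$\langle y,q\rangle^2=\langle Q_yq,q\rangle\le y_1^2,$$

with equality exactly when $q$ lies in the $+y_1^2$ eigenspace. Hence $\sigma(y)=y_1$. For $y\ne0$, the maximisers are the unit rank-one elements of this eigenspace with $\langle y,q\rangle>0$. There are three cases:

- If $y_1>y_2$, the only maximiser is $f_1$.
- If $y_1=y_2>|y_3|$, the eigenspace consists of the quaternionic Hermitian $2\times2$ matrices. The maximisers are their rank-one projectors, which form S⁴.
- If $y_1=y_2=|y_3|$, we may take $y$ proportional to the identity, after changing the signs of $y$ and $q$ if necessary. The eigenspace consists of the quaternionic Hermitian $3\times3$ matrices, and the maximisers form ℍP².

In each case the set of maximisers is connected.
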